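\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Oh}{\widehat{\mathcal O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
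\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Ranks and rank jumps in $q$-hypergeometric families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the rank problem for the $q$-difference analogues of $A$-hypergeometric systems, for an arbitrary configuration $A$ and an arbitrary quadratic twist. The rank is finite and upper semicontinuous in $q$ and in the parameter. Its generic value is a mixed volume, equal to $\det(AA^t)$ in the untwisted case, and it exceeds this value exactly at the $q$-exponentials of the exceptional parameters of the differential theory. Hence the rank is independent of the parameter if and only if the semigroup ring is Cohen--Macaulay, which is the $q$-difference form of the theorem of Matusevich, Miller and Walther [J. Amer. Math. Soc. \textbf{18} (2005), 919--941]. The proof shows that all initial modules of the universal family vanish over a single coefficient ring that specializes to every parameter. When $q$ is not a root of unity, we also give a formula for the rank at every parameter, in terms of the combinatorial intersection cohomology of the cone of $A$.
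\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The rank of a linear system of differential or difference equations counts its independent solutions. For a family of systems, the rank problem asks for the generic rank, for the parameters at which the rank is different, and for its value at those parameters. We answer these questions for the $q$-difference systems that govern basic hypergeometric series in several variables.

Let $A=(a_1,\ldots,a_n)\in\Z^{d\times n}$ be a matrix whose columns generate $\Z^d$. No other condition is imposed on $A$. Put
\[
L=\ker_\Z A,\quad P=\C[\partial_1,\ldots,\partial_n],\quad
I_A=(\partial^{\ell_+}-\partial^{\ell_-}:\ell\in L),\quad S_A=P/I_A=\C[\N A],
\]
where $\ell_\pm\in\N^n$ are the positive and negative parts of $\ell$. We grade $P$ by $\deg\partial_j=a_j$, and $N(\alpha)$ denotes the graded module $N$ with all degrees raised by $\alpha$. Let $\varepsilon=\sum_ja_j$ and $\omega_P=P(\varepsilon)$. The \emph{exceptional arrangement} is
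\begin{equation}\label{eq:exceptional}
\EE_A=-\qdeg\bigoplus_{j>n-d}\Ext_P^j(S_A,\omega_P)\subset\C^d,
\end{equation}
where $\qdeg$ is the Zariski closure of the set of degrees in which a module is nonzero. It is empty precisely when $S_A$ is Cohen--Macaulay.

For the $A$-hypergeometric differential system with pointed $A$, the rank problem has a long history. The rank is the normalized volume of $A$ if the parameter is generic or if $S_A$ is Cohen--Macaulay \cite{GZK89,Ado94}. The first rank jump was found by Sturmfels and Takayama \cite{ST98}. Matusevich, Miller and Walther \cite{MMW05} proved that the rank is upper semicontinuous and jumps exactly on $\EE_A$, which settled the conjecture that constancy of the rank characterizes the Cohen--Macaulay property. Berkesch \cite{Ber11} introduced ranking lattices to study the size of the jumps.

The $q$-difference analogues of these systems go back to Gel'fand, Graev and Retakh \cite{GGR92}. We consider them with a quadratic twist. Let $\kappa$ be a symmetric integer $n\times n$ matrix with columns $\kappa_j$. For $q\in\C^*$, let $D_q=\C(x)\langle T_1^{\pm1},\ldots,T_n^{\pm1}\rangle$, where the $T_i$ commute and $T_ix_j=q^{\delta_{ij}}x_jT_i$. The operators
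\begin{equation}\label{eq:partial}
\partial_j=x_j^{-1}T^{\kappa_j}(1-T_j)
\end{equation}
commute. For $b\in(\C^*)^d$, set
\begin{equation}\label{eq:system}
V_A(q,b)=D_q\Big/\Bigl(D_qI_A+\sum_{i=1}^dD_q(T_1^{a_{i1}}\cdots T_n^{a_{in}}-b_i)\Bigr).
\end{equation}
Its \emph{rank} is its dimension over $\C(x)$. If $|q|\ne1$, this is the dimension of the space of meromorphic solutions on $(\C^*)^n$ over the field of $q$-periodic functions (Proposition~\ref{prop:solutions}). If $q=1$, it is the number of solutions of a system of algebraic equations, counted with multiplicity.

For $\kappa=0$, the operator $\partial_j$ is $1-q$ times the Jackson derivative. In general, for $|q|<1$ and $b=q^{A\gamma}$, the system has the formal solution
\[
\sum_{v\in\gamma+L}q^{-(v^t\kappa v+\sum_j\kappa_{jj}v_j)/2}\prod_{j=1}^n(q^{v_j+1};q)_\infty\;x^v .
\]
The twist is needed to include Heine's series ${}_2\phi_1$ and Nahm sums. It plays the role of the level in quantum $K$-theory \cite{RZ18} and in three-dimensional gauge theory \cite{BDP14}.

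The closest earlier results on dimensions in the $q$-difference setting concern Jackson integrals. Aomoto and Kato \cite{AK91} computed the dimension of the associated cohomology under genericity assumptions, and sums of squares of minors already occur in their work. Sabbah \cite{Sab93} proved general finiteness theorems for holonomic $q$-difference systems. In \cite{BDP14}, the number of independent solutions of such equations is identified on physical grounds with the number of solutions of their limit at $q=1$. The systems of Ohara and Takayama \cite{OT09} are of a different kind, since their difference operators shift the parameter. We know of no earlier determination of the exceptional parameters of \eqref{eq:system}, or of the rank at those parameters.

Let $G$ be an $n\times(n-d)$ matrix whose columns form a basis of $L$. Denote the rows of $G$ by $g_j$ and the rows of $\kappa G$ by $h_j$. Define
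\begin{equation}\label{eq:mixed}
r(A,\kappa)=\MV(\Delta_1,\ldots,\Delta_n),\quad
\Delta_j=\conv\{0,\ (0,g_j),\ (a_j,-h_j)\}\subset\R^d\times\R^{n-d},
\end{equation}
where the mixed volume of $n$ copies of the standard simplex is $1$. Write $q^{\EE_A}=\{e^{\hbar\beta}:\beta\in\EE_A\}$, where $\hbar$ is a nonzero logarithm of $q$. This set turns out not to depend on $\hbar$.

\begin{theorem}\label{thm:main}
The rank of $V_A(q,b)$ is finite and is a Zariski upper semicontinuous function of $(q,b)\in\C^*\times(\C^*)^d$. It satisfies
\[
\rank V_A(q,b)\ge r(A,\kappa),
\]
and the inequality is strict if and only if $b\in q^{\EE_A}$. For each fixed $q$, the rank is independent of $b$ if and only if $S_A$ is Cohen--Macaulay. If $\kappa$ is positive semidefinite on $L$, then $r(A,\kappa)=\det(G^t(I+\kappa)G)$, and in particular $r(A,0)=\det(AA^t)$.
\end{theorem}

Thus the generic rank depends on $\kappa$ and is usually not the volume, whereas the locus where the rank jumps does not depend on $\kappa$.

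The theorem comes from a statement about the whole family. Let $B$ be the coordinate ring of the parameter torus $Z=\C^*\times(\C^*)^d$. Let $\OO$ be obtained from $B[x^{\pm1}]$ by inverting every Laurent polynomial that remains nonzero at each point of $Z$. A point $z\in Z$ determines a localization $\OO_z$ of $\OO$, which is a regular local ring with residue field $\C(x)$. In Section~\ref{sec:family} we attach an $\OO$-module $\MM_\OO(N)$, with localizations $\MM_z(N)$, to every finitely generated graded $S_A$-module $N$. The fiber of $\MM_\OO(S_A)$ at $z$ is $V_A(z)$.

\begin{theorem}\label{thm:general}
Let $N$ be a finitely generated $\Z^d$-graded $S_A$-module.
\begin{enumerate}
\item[(a)] The $\OO$-module $\MM_\OO(N)$ is finitely generated.
\item[(b)] For $z=(q,b)$ and $z^*=(q^{-1},b)$, there are isomorphisms of abelian groups
\[
\Ext^i_{\OO_z}(\MM_z(N),\OO_z)\simeq\MM_{z^*}\bigl(\Ext_P^{n-d+i}(N,\omega_P)\bigr),\qquad i\ge0.
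\]
\end{enumerate}
\end{theorem}

The functor $\MM$ and the duality (b) are modeled on the Euler--Koszul theory of \cite{MMW05}. The difficulty specific to the $q$-difference case lies in (a). The singularities of \eqref{eq:system} move with the parameter, and the family need not be finite over $B\otimes\C(x)$ (Example~\ref{ex:moving}). We use the technique by which Tan \cite{Tan26} obtains semicontinuity of characteristic cycles: associated graded modules are formed over the parameter ring and bounded independently of the parameter. Here every nonzero real weight on the shifts $T_j$ must be considered. For each of them, the initial ideal contains a monic polynomial in a monomial $x^u$, and such a polynomial is a unit of $\OO$. Finiteness then follows from a compactness argument of Bieri and Strebel \cite{BS80}.

We next describe the size of the jumps. A \emph{face} $F$ of $A$ consists of all the columns that lie on a face of the cone $\R_{\ge0}A$. Put $\iota_F=[\Z^d\cap\Q F:\Z F]$. Let $r(F)$ be the number \eqref{eq:mixed} for the configuration $F$ in the lattice $\Z F$ and the corresponding principal submatrix $\kappa_F$ of $\kappa$, with $r(\varnothing)=1$. Suppose that $q$ is not a root of unity. Let $\PP(q,b)$ be the finite set of pairs $p=(F,\lambda)$, where $F$ is a face and $\lambda=\alpha+\Z F$ is a coset in $\Z^d$, such that
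\[
b^\nu=q^{\langle\nu,\alpha\rangle}\quad\text{for all $\nu\in\Z^d$ orthogonal to $F$}.
\]
Order it by inclusion of both faces and cosets. For faces $F\subseteq F'$, let $\LL^F(F')$ be the stalk at $F'$ of the minimal extension sheaf based at $F$ \cite{BBFK02,BL03}. It is a free module over the ring of polynomial functions on $\C F'$; see Definition~\ref{def:minimal}. Define integers $\rho_p$ recursively by
\begin{equation}\label{eq:rho}
\sum_{(F,\lambda)\le(F',\lambda')}\rho_{(F,\lambda)}\,\rank\LL^F(F')=\iota_{F'}\,r(F')
\qquad\text{for }(F',\lambda')\in\PP(q,b).
\end{equation}
For $p=(F,\lambda)$, let $\mu_p$ be the minimal number of generators of the graded module
\begin{equation}\label{eq:mu}
K_p=\ker\Bigl(\LL^F(A)\longrightarrow\bigoplus_{F'\supseteq F,\ (\lambda+\Z F')\cap\N A=\varnothing}\LL^F(F')\Bigr).
\end{equation}
The cosets in this direct sum are the counterparts of Berkesch's ranking lattices.

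\begin{theorem}\label{thm:formula}
If $q$ is not a root of unity, then for every $b\in(\C^*)^d$ the integers $\rho_p$ are nonnegative and
\[
\rank V_A(q,b)=\sum_{p\in\PP(q,b)}\rho_p\,\mu_p .
\]
\end{theorem}

For a simplicial cone, $\mu_p$ is a count of faces (Corollary~\ref{cor:simplicial}). At roots of unity, Theorem~\ref{thm:main} locates the jumps, but we do not obtain a general formula for their size.

Section~\ref{sec:family} constructs the universal family. Parts (a) and (b) of Theorem~\ref{thm:general} are proved in Sections~\ref{sec:finite} and~\ref{sec:duality}. In Section~\ref{sec:generic} we compute the generic rank and deduce Theorem~\ref{thm:main}. Section~\ref{sec:formula} contains the proof of Theorem~\ref{thm:formula}, and Section~\ref{sec:solutions} relates the rank to meromorphic solutions.

\section{Toric modules and the universal family}\label{sec:family}

Modules are left modules unless stated otherwise, and \emph{finite} means finitely generated. We identify a face with its set of column indices and write $F^\perp$ for the set of $\nu\in\Z^d$ orthogonal to $F$. The ring $S_F=\C[\N F]$ is the quotient of $S_A$ by the $\partial_j$ with $j\notin F$, and these are all the quotients of $S_A$ by graded primes. A \emph{toric module} will mean a finite $\Z^d$-graded $S_A$-module. It has a finite filtration with factors of the form $S_F(\alpha)$, called a \emph{toric filtration}.

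From now on $q,b_1,\ldots,b_d$ also denote the coordinate functions on $Z$, so that $B=\C[q^{\pm1},b^{\pm1}]$. Put
\[
R_0=\C[q^{\pm1},x^{\pm1}]\langle T^{\pm1}\rangle,\qquad R=R_0[b^{\pm1}],
\]
where $T_ix_j=q^{\delta_{ij}}x_jT_i$ and $B$ is central. The elements $y_j=T^{-\kappa_j}x_j$ commute with each other because $\kappa$ is symmetric. They satisfy $T_iy_j=q^{\delta_{ij}}y_jT_i$, and the monomials $y^uT^v$ with $u,v\in\Z^n$ form a $B$-basis of $R$. Since $\partial_j=y_j^{-1}(1-T_j)$, the $\partial_j$ commute and
\begin{equation}\label{eq:powers}
\partial^u=y^{-u}\prod_{j=1}^n\prod_{0\le k<u_j}(1-q^{-k}T_j),\qquad u\in\N^n.
\end{equation}
If $f\in P$ is homogeneous of degree $\alpha$, then
\begin{equation}\label{eq:commute}
T^{A^t\nu}f=q^{-\langle\nu,\alpha\rangle}f\,T^{A^t\nu},\qquad\nu\in\Z^d.
\end{equation}

\begin{definition}\label{def:functor}
For a graded $P$-module $N$, let $\MM(N)=R_0\otimes_PN$. It is an $R$-module by the rule
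\[
b^\nu\cdot(f\otimes m)=q^{\langle\nu,\alpha\rangle}f\,T^{A^t\nu}\otimes m,\qquad f\in R_0,\ m\in N_\alpha .
\]
\end{definition}

The rule is well defined by \eqref{eq:commute}. Shifting $N$ by $\alpha$ only multiplies the action of $b^\nu$ by $q^{\langle\nu,\alpha\rangle}$. If $e_1,\ldots,e_d$ is the standard basis and $E_i(\alpha)=q^{\alpha_i}T^{A^te_i}-b_i$, then
\begin{equation}\label{eq:presentation}
\MM(P(\alpha))=R\Big/\sum_iRE_i(\alpha),\qquad
\MM(S_A)=R\Big/\Bigl(RI_A+\sum_iRE_i(0)\Bigr).
\end{equation}

\begin{lemma}\label{lem:exact}
The functor $\MM$ is exact, and so is $N\mapsto\MM(N)/(q-q_0)\MM(N)$ for each $q_0\in\C^*$.
\end{lemma}

\begin{proof}
Let $R^+$ be the $\C[q^{\pm1}]$-span of the $y^uT^v$ with $u\in\Z^n$ and $v\in\N^n$. By \eqref{eq:powers}, the element $y^v\partial^v$ is a unit of $\C[q^{\pm1}]$ times $T^v$, plus terms of lower degree in $T$. Hence the $y^u\partial^v$ also form a basis of $R^+$, and $R^+$ is a free right $P$-module. The ring $R_0$ is the increasing union of the free right $P$-modules $(T_1\cdots T_n)^{-k}R^+$, so it is flat. The argument applies equally to $R_0/(q-q_0)$.
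\end{proof}

Recall that $\OO$ is the localization of $B[x^{\pm1}]$ at the set of all $f$ whose specialization $f(z)\in\C[x^{\pm1}]$ is nonzero for every $z\in Z$. If $\mathfrak m_z\subset B$ is the maximal ideal of $z$, then $\OO/\mathfrak m_z\OO=\C(x)$. The ring $\OO_z$ is the localization of $\OO$ at $\mathfrak m_z\OO$. The substitutions $x_j\mapsto qx_j$ act on $\OO$ and on $\OO_z$, so we can form the skew Laurent rings $R_\OO=\OO\langle T^{\pm1}\rangle$ and $R_z=\OO_z\langle T^{\pm1}\rangle$. Both are Ore localizations of $R$.

\begin{definition}\label{def:fiber}
Put $\MM_\OO(N)=R_\OO\otimes_R\MM(N)$ and $\MM_z(N)=R_z\otimes_R\MM(N)$. The \emph{rank of $N$ at $z$} is
\[
\rk_z(N)=\dim_{\C(x)}\MM_z(N)/\mathfrak m_z\MM_z(N).
\]
\end{definition}

The functors $\MM_\OO$ and $\MM_z$ are exact, and \eqref{eq:presentation} gives $\rk_z(S_A)=\rank V_A(z)$.

\begin{lemma}\label{lem:semicontinuity}
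Let $W\subseteq Z$ be an irreducible closed subvariety with ideal $I(W)$, and let $M$ be a finite module over the domain $\OO/I(W)\OO$. Then $z\mapsto\dim_{\C(x)}M/\mathfrak m_zM$ is Zariski upper semicontinuous on $W$. Its minimum is the generic rank of $M$. The minimum is attained at $z$ if and only if $\OO_z\otimes_\OO M$ is free over $\OO_z/I(W)\OO_z$.
\end{lemma}

\begin{proof}
The dimension at $z$ exceeds $k$ if and only if the $k$th Fitting ideal of $M$ vanishes modulo $\mathfrak m_z$. This ideal is generated by elements of $\C[W][x^{\pm1}]$, and the condition is that all their coefficients vanish at $z$. It defines a closed subset of $W$, which is proper exactly when the Fitting ideal is nonzero, that is, when $k$ is at least the generic rank. Finally, a finite module over a local domain is free if and only if its minimal number of generators equals its generic rank.
\end{proof}

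\begin{example}\label{ex:moving}
For $A=(1\ 1)$ and $\kappa=\diag(0,-1)$, the system is equivalent to
\[
T_1T_2f=bf,\qquad(x_1+bx_2)\,T_1f=b(x_1+x_2)f .
\]
Expressing $T_1^kf$ in terms of $f$ introduces the denominators $q^ix_1+bx_2$ for $0\le i<k$. The family is therefore not finite over $B\otimes\C(x)$. All these denominators are units of $\OO$.
\end{example}

\section{Initial ideals and finiteness}\label{sec:finite}

A weight $w\in\R^n$ defines a real grading of $R_\OO$ in which $\OO T^v$ has degree $\langle w,v\rangle$. For $f\ne0$, let $\ini_w(f)$ be the nonzero homogeneous component of lowest degree. As $R_\OO$ is a domain, $\ini_w$ is multiplicative. For a left ideal $\mathcal I$, the additive span $\ini_w(\mathcal I)$ of the initial forms of its elements is thus a graded left ideal.

The following criterion is due to Bieri and Strebel \cite{BS80} for commutative group rings. Related results for crossed products are in \cite{BG00}.

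\begin{lemma}\label{lem:criterion}
If $\ini_w(\mathcal I)=R_\OO$ for every nonzero $w\in\R^n$, then $R_\OO/\mathcal I$ is finite over $\OO$.
\end{lemma}

\begin{proof}
Let $w$ be a unit vector. Then $1$ is a sum of initial forms of degree zero of elements of $\mathcal I$, so it is the initial form of their sum. Thus $\mathcal I$ contains an element $1-\sum_vf_vT^v$ in which every exponent $v$ satisfies $\langle w,v\rangle>0$. This condition is open in $w$. By compactness of the sphere, there are $\delta,C>0$ such that for every unit vector $w$ the element can be chosen with $\langle w,v\rangle\ge\delta$ and $|v|\le C$ for all its exponents.

Given $u\in\Z^n$ with $|u|>C^2/2\delta$, take $w=-u/|u|$ and multiply this element on the left by $T^u$. Modulo $\mathcal I$, the monomial $T^u$ becomes an $\OO$-linear combination of monomials $T^{u+v}$ with
\[
|u+v|^2\le|u|^2-2\delta|u|+C^2<|u|^2 .
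\]
By induction on the integer $|u|^2$, the $T^u$ with $|u|\le C^2/2\delta$ generate the quotient.
\end{proof}

\begin{proposition}\label{prop:initial}
Let $\mathcal I=R_\OO I_A+\sum_iR_\OO E_i(0)$. Then $\ini_w(\mathcal I)=R_\OO$ for every nonzero $w\in\R^n$.
\end{proposition}

\begin{proof}
The ideal $\mathcal I$ contains $T^{A^t\nu}-b^\nu$ for all $\nu\in\Z^d$. If $Aw\ne0$, choose $\nu$ with $\langle Aw,\nu\rangle>0$. The initial form is then the unit $-b^\nu$. We may therefore assume that $Aw=0$, so that all these elements are homogeneous.

Let $J=\{j:w_j=0\}$. Let $\kappa'$ be the symmetric matrix obtained from $\kappa$ by adding $1$ to the diagonal entries with $w_j<0$. Put $\eta_j=\pm x_j^{-1}T^{\kappa'_j}$, with the minus sign exactly when $w_j<0$. The $\eta_j$ are commuting units, and $\eta_j$ has degree $(\kappa'w)_j$. The initial form of $\partial_j$ is $\eta_j$ for $j\notin J$ and $\eta_j(1-T_j)$ for $j\in J$. Hence, for $v\in\N^n$,
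\begin{equation}\label{eq:initial}
\ini_w(\partial^v)=\eta^v\prod_{j\in J}\prod_{0\le k<v_j}(1-q^{-k}T_j),
\end{equation}
and this element has degree $\langle\kappa'w,v\rangle$.

Suppose that $\mathcal J=\ini_w(\mathcal I)$ is proper. Then $\mathfrak a=\mathcal J\cap B[T^{\pm1}]$ is a proper ideal of the commutative ring $B[T^{\pm1}]$, and it contains all the $T^{A^t\nu}-b^\nu$. Applying \eqref{eq:initial} to the two terms of $\partial^{\ell_+}-\partial^{\ell_-}$, we find that
\begin{equation}\label{eq:indicial}
\prod_{j\in J}\prod_{0\le k<\ell_j}(1-q^{-k}T_j)\in\mathfrak a
\qquad\text{if $\ell\in L$ and $\langle\kappa'w,\ell\rangle<0$.}
\end{equation}
For a minimal prime $\mathfrak p$ of $\mathfrak a$, set
\[
J_{\mathfrak p}=\{j\in J:T_j-q^k\in\mathfrak p\text{ for some }k\in\Z\},\qquad
L_{\mathfrak p}=\{\ell\in L:\ell_j=0\text{ for }j\in J_{\mathfrak p}\}.
\]
If $\ell\in L_{\mathfrak p}$, no factor of the product in \eqref{eq:indicial} lies in $\mathfrak p$, so $\langle\kappa'w,\ell\rangle\ge0$. The same holds for $-\ell$. Thus $\kappa'w$ is orthogonal to $L_{\mathfrak p}$.

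Choose a nonzero $u\in\Z^n$ in the smallest rational subspace of $\R^n$ containing $w$. It satisfies every rational linear equation satisfied by $w$. So $Au=0$, $u_j=0$ for $j\in J$, and $\kappa'u$ is orthogonal to every $L_{\mathfrak p}$. In particular $u\in L_{\mathfrak p}$, and therefore
\begin{equation}\label{eq:isotropic}
\langle\kappa'w,u\rangle=0,\qquad\langle\kappa'u,u\rangle=0 .
\end{equation}

Put $Y=T^{\kappa'u}$. The orthogonal complement of $L_{\mathfrak p}$ in $\Q^n$ is $A^t\Q^d+\Q^{J_{\mathfrak p}}$. A positive power of $Y$ is thus a product of some $T^{A^t\nu}$ and of powers of the $T_j$ with $j\in J_{\mathfrak p}$. Modulo $\mathfrak p$, it equals a monomial in $q$ and $b$. So each $\mathfrak p$ contains a monic polynomial in $Y$ with coefficients in $B$. A power of the product of these polynomials is a monic polynomial $\varphi$ over $B$ with $\varphi(Y)\in\mathfrak a$.

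By \eqref{eq:initial} and the first equality in \eqref{eq:isotropic}, the initial form of $\partial^{u_+}-\partial^{u_-}$ is $\eta^{u_+}-\eta^{u_-}$. Hence $\eta^u-1\in\mathcal J$. Since $\eta^u$ equals $x^{-u}Y$ up to a sign and a power of $q$, we obtain
\[
Y-\xi\in\mathcal J,\qquad\text{where $\xi=\pm q^kx^u$ for some $k\in\Z$}.
\]
By the second equality in \eqref{eq:isotropic}, $Y$ commutes with $\xi$. Thus $\varphi(Y)-\varphi(\xi)$ is a left multiple of $Y-\xi$, and $\varphi(\xi)\in\mathcal J$. But $\varphi$ is monic and $u\ne0$, so $\varphi(\xi)$ is nonzero at every point of $Z$. It is a unit of $\OO$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
For $N=S_A$, combine \eqref{eq:presentation}, Lemma~\ref{lem:criterion} and Proposition~\ref{prop:initial}. The case of $S_A(\alpha)$ follows because $b\mapsto q^\alpha b$ defines an automorphism of $\OO$. Each $S_F(\alpha)$ is a quotient of $S_A(\alpha)$, and exactness extends the assertion along a toric filtration.
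\end{proof}

\section{Duality}\label{sec:duality}

We compute $\Ext_{R_z}(\MM_z(N),R_z)$ in two ways. The first uses finiteness over $\OO_z$ and is a standard computation for skew group rings.

\begin{lemma}\label{lem:shift}
If an $R_z$-module $M$ is finite over $\OO_z$, then $\Ext^{n+i}_{R_z}(M,R_z)\simeq\Ext^i_{\OO_z}(M,\OO_z)$ for all $i$.
\end{lemma}

\begin{proof}
The ring $R_z$ is the skew group ring of $\Gamma=\Z^n$ over $\OO_z$, so there is a spectral sequence
\[
H^k\bigl(\Gamma,\Ext^i_{\OO_z}(M,R_z)\bigr)\Longrightarrow\Ext_{R_z}^{k+i}(M,R_z).
\]
As $M$ is finite, $\Ext^i_{\OO_z}(M,R_z)=\bigoplus_{v\in\Gamma}\Ext^i_{\OO_z}(M,\OO_zT^v)$, and $\Gamma$ permutes the summands simply transitively. This $\Gamma$-module is therefore $\Z[\Gamma]\otimes_\Z\Ext^i_{\OO_z}(M,\OO_z)$. By the Koszul complex, its cohomology is $\Ext^i_{\OO_z}(M,\OO_z)$ for $k=n$ and zero otherwise.
\end{proof}

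The second computation uses a free resolution of $N$. It produces right modules, which we convert into left modules as follows.

\begin{lemma}\label{lem:involution}
There is a $\C$-linear anti-involution $*$ of $R$ with $q^*=q^{-1}$, $b_i^*=b_i$, $y_j^*=y_j$ and $T_j^*=qT_j$. It fixes $P$ pointwise, sends $E_i(\alpha)$ to $E_i(\varepsilon-\alpha)$, and extends to an anti-isomorphism $R_z\to R_{z^*}$.
\end{lemma}

\begin{proof}
The two sides of $T_jy_j=qy_jT_j$ are sent to $qy_jT_j$ and $T_jy_j$, and the other relations are visibly preserved. We have $\partial_j^*=(1-qT_j)y_j^{-1}=y_j^{-1}(1-T_j)=\partial_j$. The formula for $E_i(\alpha)^*$ follows from $(T^{A^te_i})^*=q^{\varepsilon_i}T^{A^te_i}$. Finally, $x_j=T^{\kappa_j}y_j$ is sent to a power of $q$ times $x_j$. Hence $*$ preserves $B[x^{\pm1}]$ and carries the ideal generated by $\mathfrak m_z$ to the one generated by $\mathfrak m_{z^*}$.
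\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
The elements $E_1(\alpha),\ldots,E_d(\alpha)$ form a regular sequence in $B[T^{\pm1}]$, and $R_z$ is flat over this ring on both sides. Their Koszul complex is therefore a free resolution of $\MM_z(P(\alpha))$. It shows that $\Ext^k_{R_z}(\MM_z(P(\alpha)),R_z)$ is zero for $k\ne d$ and is $R_z/\sum_iE_i(\alpha)R_z$ for $k=d$. By Lemma~\ref{lem:involution}, the map $*$ identifies the latter group with
\[
\MM_{z^*}(P(\varepsilon-\alpha))=\MM_{z^*}\bigl(\Hom_P(P(\alpha),\omega_P)\bigr).
\]

This identification is natural. Indeed, a graded map $P(\alpha')\to P(\alpha)$ is multiplication by some $f\in P$ of degree $\alpha'-\alpha$, and \eqref{eq:commute} gives $E_i(\alpha')f=fE_i(\alpha)$. So right multiplication by $f$ is a map of Koszul complexes. It induces left multiplication by $f$ on $\Ext^d$, which $*$ turns into right multiplication by $f^*=f$.

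Now let $C_\bullet\to N$ be a resolution by finite graded free $P$-modules. By Lemma~\ref{lem:exact}, $\MM_z(C_\bullet)$ resolves $\MM_z(N)$. Each of its terms has $\Ext_{R_z}(-,R_z)$ concentrated in degree $d$. Using the exactness of $\MM_{z^*}$, we get
\[
\Ext_{R_z}^{d+j}(\MM_z(N),R_z)\simeq H^j\bigl(\MM_{z^*}(\Hom_P(C_\bullet,\omega_P))\bigr)\simeq\MM_{z^*}\bigl(\Ext_P^j(N,\omega_P)\bigr).
\]
Take $j=n-d+i$ and apply Lemma~\ref{lem:shift}, which is possible by part (a).
\end{proof}

\begin{corollary}\label{cor:free}
For a toric module $N$, the $\OO_z$-module $\MM_z(N)$ is free if and only if $\MM_{z^*}(\Ext^j_P(N,\omega_P))=0$ for all $j>n-d$. If $N$ is a maximal Cohen--Macaulay $S_A$-module, then $\MM_z(N)$ is free for every $z$.
\end{corollary}

\begin{proof}
A finite module $M$ over the regular local ring $\OO_z$ is free if and only if $\Ext^i_{\OO_z}(M,\OO_z)=0$ for all $i>0$. A maximal Cohen--Macaulay $S_A$-module has $\Ext_P^j(N,\omega_P)=0$ for $j>n-d$.
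\end{proof}

\section{The generic rank and the exceptional parameters}\label{sec:generic}

\subsection{Modules supported on a face}

For a face $F$ and $\alpha\in\Z^d$, consider the subtorus
\[
Z_{F,\alpha}=\{(q,b)\in Z:b^\nu=q^{\langle\nu,\alpha\rangle}\text{ for all }\nu\in F^\perp\}.
\]
The displayed binomials generate its ideal, since $F^\perp$ is saturated. Everything proved so far applies to the configuration $F$ in the lattice $\Z F$, with the twist $\kappa_F$. We mark the resulting objects with a superscript $F$.

\begin{lemma}\label{lem:face}
Let $N$ be a finite graded $S_F$-module whose degrees lie in $\alpha+\Z F$. Then $I(Z_{F,\alpha})$ annihilates $\MM(N)$. For $z\in Z_{F,\alpha}$, the number $\rk_z(N)$ is a sum of $\iota_F$ numbers of the form $\rk^F_{z'}(N(-\alpha))$, with $z'\in Z^F$.
\end{lemma}

\begin{proof}
After shifting $N$, we may assume that $\alpha=0$. For $j\notin F$, the element $\partial_j$ kills $N$ and $R_0\partial_j=R_0(1-T_j)$. Moreover
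\[
R_0\Big/\sum_{j\notin F}R_0(1-T_j)\simeq\C[x_j^{\pm1}:j\notin F]\otimes R_0^F .
\]
For $i\in F$, right multiplication by $\partial_i$ on the left side corresponds to right multiplication by $\partial_i^F$ on the right side, because the $T_j$ with $j\notin F$ commute with $x_i$ and $T_i$. Hence
\[
\MM(N)\simeq\C[x_j^{\pm1}:j\notin F]\otimes\MM^F(N),
\]
where $b^\nu$ acts through the restriction of $\nu$ to $\Z F$. The restriction map $\Z^d\to\Hom(\Z F,\Z)$ has kernel $F^\perp$ and cokernel of order $\iota_F$. So the corresponding morphism $Z^F\to Z$ is an \'etale cover of $Z_{F,0}$ of degree $\iota_F$. The fiber of $\MM(N)$ at $z$ is the direct sum of its fibers at the $\iota_F$ points $z'$ above $z$.
\end{proof}

Fix a toric filtration of $\bigoplus_{j>n-d}\Ext^j_P(S_A,\omega_P)$, with factors $S_{F_k}(\alpha_k)$. This module has dimension less than $d$, so each $F_k$ is a proper face. By \eqref{eq:exceptional}, $\EE_A=\bigcup_k(-\alpha_k+\C F_k)$. The exponential of $\C F$ is the subtorus defined by $b^\nu=1$ for $\nu\in F^\perp$. It follows that, for any nonzero logarithm of $q$,
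\begin{equation}\label{eq:locus}
b\in q^{\EE_A}\quad\Longleftrightarrow\quad(q^{-1},b)\in\bigcup_kZ_{F_k,\alpha_k}.
\end{equation}
In particular, $q^{\EE_A}$ is a proper closed subset of $(\C^*)^d$. Lemma~\ref{lem:face} and Corollary~\ref{cor:free} now give
\begin{equation}\label{eq:half}
\MM_z(S_A)\text{ is free over $\OO_z$ whenever $z=(q,b)$ and $b\notin q^{\EE_A}$.}
\end{equation}

\subsection{Specialization to $q=1$}

We use Bernstein's theorem \cite{Ber75}: a system of $n$ Laurent polynomials in $n$ variables with prescribed supports and general coefficients has only simple zeros in $(\C^*)^n$, and their number is the mixed volume of the Newton polytopes.

\begin{proposition}\label{prop:generic}
The generic rank of the $\OO$-module $\MM_\OO(S_A)$ is $r(A,\kappa)$, and this number is positive.
\end{proposition}

\begin{proof}
By \eqref{eq:half}, the generic rank equals $\rank V_A(1,b)$ for general $b$. Let $Y_b$ be the closed subscheme of the torus with coordinates $(x,T)$ defined by the equations \eqref{eq:system} at $q=1$. Then $\rank V_A(1,b)$ is the length of a general fiber of the projection of $Y_b$ to the $x$-torus.

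At a point of $Y_b$, the vector $(\partial_1,\ldots,\partial_n)$ is a zero of $I_A$, so its support is a face $F$. Then $T_j=1$ for $j\notin F$, and $b^\nu=1$ for all $\nu\in F^\perp$. For general $b$ this forces $F=A$, so all the $\partial_j$ are invertible on $Y_b$. Where the $\partial_j$ are invertible, $I_A$ defines the torus $\partial_j=t^{a_j}$, $t\in(\C^*)^d$. The equations $T^{A^t\nu}=b^\nu$ define the coset $T_j=c_js^{g_j}$, $s\in(\C^*)^{n-d}$, where $c$ is any one solution. Both parametrizations are isomorphisms because $\Z A=\Z^d$. By \eqref{eq:partial}, the fiber of $Y_b$ over $x$ is the scheme
\begin{equation}\label{eq:trinomials}
c_js^{g_j}+c_j't^{a_j}s^{-h_j}=1\quad(1\le j\le n),\qquad c_j'=x_jc^{-\kappa_j}.
\end{equation}
If $c$ and $x$ are general, so are $b$ and $(c,c')$. Bernstein's theorem gives the length $r(A,\kappa)$.

For positivity, choose a set $\sigma$ of $d$ independent columns of $A$. The rows $g_j$ with $j\notin\sigma$ are independent, since no nonzero element of $L$ is supported in $\sigma$. Thus the vectors $(a_j,-h_j)$ for $j\in\sigma$ and $(0,g_j)$ for $j\notin\sigma$ form a basis of $\R^n$. The segments joining them to the origin have positive mixed volume and lie in the respective $\Delta_j$. Mixed volume is monotone under inclusion.
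\end{proof}

\begin{proposition}\label{prop:determinant}
If $\kappa$ is positive semidefinite on $L$, then $r(A,\kappa)=\det(G^t(I+\kappa)G)$. Moreover, $\det(G^tG)=\det(AA^t)$.
\end{proposition}

\begin{proof}
There is a nonzero polynomial in $(c,c')$ off whose zero set \eqref{eq:trinomials} has exactly $r(A,\kappa)$ solutions. This statement remains true over the algebraically closed field of Puiseux series in a variable $\tau$. If the polynomial is nonzero at $(c,c')\in(\C^*)^{2n}$, it is nonzero at $(c/\tau,c'/\tau)$. So $r(A,\kappa)$ is the number of solutions over that field of
\[
c_js^{g_j}+c_j't^{a_j}s^{-h_j}=\tau\qquad(1\le j\le n).
\]
For such a solution, let $w_j$ and $u_j$ be the orders in $\tau$ of the two terms on the left. Either $w_j=u_j$, or the smaller of them is $1$. In both cases $w_ju_j\ge0$, with equality only if $w_j=u_j=0$. On the other hand, $w=G\operatorname{ord}(s)$ and $u=A^t\operatorname{ord}(t)-\kappa w$, so
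\[
\sum_jw_ju_j=-w^t\kappa w\le0 .
\]
Hence $w=u=0$, and all coordinates of $s$ and $t$ have order zero. Their leading coefficients solve the binomial system $t^{a_j}s^{-g_j-h_j}=-c_j/c_j'$.

The map $G^t:\Z^n\to\Z^{n-d}$ is surjective with kernel $A^t\Z^d$. So the index of $A^t\Z^d+(I+\kappa)G\Z^{n-d}$ in $\Z^n$ is the positive number $\det(G^t(I+\kappa)G)$. The binomial system has this many solutions, all simple, and each lifts uniquely by Hensel's lemma. Finally, for $\kappa=0$ we can compute the same index with the surjection $A:\Z^n\to\Z^d$, whose kernel is $G\Z^{n-d}$. This gives $\det(AA^t)$.
\end{proof}

\subsection{The jump locus}

\begin{corollary}\label{cor:faces}
Let $F$ be a face and $\alpha\in\Z^d$.
\begin{enumerate}
\item[(a)] $\MM_z(S_F(\alpha))\ne0$ if and only if $z\in Z_{F,\alpha}$.
\item[(b)] Let $N$ be a graded maximal Cohen--Macaulay $S_F$-module of rank one with degrees in $\alpha+\Z F$. For $z\in Z_{F,\alpha}$, the module $\MM_z(N)$ is free of rank $\iota_Fr(F)$ over $\OO_z/I(Z_{F,\alpha})\OO_z$.
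\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:generic} and Lemma~\ref{lem:semicontinuity}, applied to $F$, give $\rk^F_{z'}(S_F)\ge r(F)>0$ for all $z'$. So (a) follows from Lemma~\ref{lem:face}.

In (b), a toric filtration of $N(-\alpha)$ has exactly one factor that is a shift of $S_F$. The other factors belong to smaller faces and yield torsion modules, by Lemma~\ref{lem:face}. Thus $\MM^F_\OO(N(-\alpha))$ has generic rank $r(F)$. By Corollary~\ref{cor:free}, $\rk^F_{z'}(N(-\alpha))=r(F)$ for all $z'$. Lemma~\ref{lem:face} shows that $\rk_z(N)=\iota_Fr(F)$ on all of $Z_{F,\alpha}$, and freeness follows from Lemma~\ref{lem:semicontinuity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general}(a) and Lemma~\ref{lem:semicontinuity}, the rank is finite and upper semicontinuous. Its minimum is $r(A,\kappa)$ by Proposition~\ref{prop:generic}, and it is larger at $z$ exactly when $\MM_z(S_A)$ is not free. By Corollary~\ref{cor:free} and exactness, this happens if and only if $\MM_{z^*}(S_{F_k}(\alpha_k))\ne0$ for some $k$. By Corollary~\ref{cor:faces}(a) and \eqref{eq:locus}, that is equivalent to $b\in q^{\EE_A}$. For fixed $q$, the set $q^{\EE_A}$ is a proper subset of $(\C^*)^d$, and it is empty if and only if $S_A$ is Cohen--Macaulay. The last assertion is Proposition~\ref{prop:determinant}.
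\end{proof}

\begin{example}\label{ex:heine}
Suppose that $L$ is generated by $\ell=(1,1,-1,-1)$. Eliminating $t$ from \eqref{eq:trinomials} shows that $r(A,\kappa)$ is the degree of the rational function
\[
s^{\ell^t\kappa\ell}\,\frac{(1-c_1s)(1-c_2s)}{(1-c_3s^{-1})(1-c_4s^{-1})}.
\]
The degree is $4$ for $\kappa=0$. For $\kappa=\diag(0,0,-1,-1)$ it is $2$, the order of Heine's equation. In both cases the rank is constant, since $S_A$ is a hypersurface ring.
\end{example}

\begin{example}\label{ex:jump}
For the matrix of Sturmfels and Takayama \cite{ST98},
\[
A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},
\]
the normalization $\widetilde S_A$ is Cohen--Macaulay, and $\widetilde S_A/S_A$ is one-dimensional, of degree $(1,2)$. Corollary~\ref{cor:faces}(b) gives an exact sequence
\[
0\longrightarrow\MM_z(S_A)\longrightarrow\OO_z^{\,r(A,\kappa)}\longrightarrow\OO_z/(b_1-q,\ b_2-q^2)\longrightarrow0 .
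\]
So $\MM_z(S_A)$ is the direct sum of a free module and the ideal $(b_1-q,b_2-q^2)$. For $\kappa=0$ and any $q\in\C^*$, the rank is $41$ at $b=(q,q^2)$ and $\det(AA^t)=40$ elsewhere.
\end{example}

\section{The rank at an arbitrary parameter}\label{sec:formula}

\subsection{Minimal extension sheaves}

Let $\Theta=\C[\theta_1,\ldots,\theta_d]$, graded by total degree. For a face $F$, let $\Theta_F=\Theta/(\langle\nu,\theta\rangle:\nu\in F^\perp)$ be the ring of polynomial functions on $\C F$. The next construction is taken from \cite{BBFK02,BL03}.

\begin{definition}\label{def:minimal}
The \emph{minimal extension sheaf} $\LL^F$ assigns a finite graded free $\Theta_{F'}$-module $\LL^F(F')$ to each face $F'\supseteq F$, with compatible restriction maps to smaller faces. It is defined inductively: $\LL^F(F)=\Theta_F$, and for $F'\supsetneq F$ the map
\[
\LL^F(F')\longrightarrow\varprojlim_{F\subseteq F''\subsetneq F'}\LL^F(F'')
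\]
is a minimal free cover of graded $\Theta_{F'}$-modules.
\end{definition}

Fix a point $z=(q_0,b_0)$ such that $q_0$ is not a root of unity, and write $\PP=\PP(q_0,b_0)$. Thus $(F,\alpha+\Z F)\in\PP$ if and only if $z\in Z_{F,\alpha}$. Let $\Oh$ be the completion of $\OO_z/(q-q_0)$. The substitution $b_i=b_{0,i}e^{\theta_i}$ identifies it with $\C(x)[[\theta]]$, a flat $\Theta$-algebra. If $z\in Z_{F,\alpha}$, the quotient of $\Oh$ by $I(Z_{F,\alpha})$ is $\Oh_F=\Oh\otimes_\Theta\Theta_F$. The functor
\[
\Phi(N)=\Oh\otimes_{\OO_z}\MM_z(N)
\]
on toric modules is exact by Lemma~\ref{lem:exact}. By Theorem~\ref{thm:general}(a) and Nakayama's lemma, $\rank V_A(z)$ is the minimal number of generators of $\Phi(S_A)$.

\subsection{A diagram of Cohen--Macaulay modules}

Since $q_0$ has infinite order and $\Q$ is divisible, there is a group homomorphism $\chi:\C^*\to\Q$ with $\chi(q_0)=1$. Put $\beta=(\chi(b_{0,i}))_i\in\Q^d$. Let $\PP^+$ be the finite poset of all pairs $(F,\lambda)$ with $\lambda\in\Z^d/\Z F$ and $\lambda\subseteq\beta+\Q F$. Applying $\chi$ to the equations of $Z_{F,\alpha}$ shows that $\PP\subseteq\PP^+$. The subset $\PP$ is closed upward and contains the largest element $\top=(A,\Z^d)$.

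For $p=(F,\lambda)\in\PP^+$, put
\[
\Omega_p=\lambda\cap(\beta+\R_{\ge0}F),\qquad N_p=\C[\Omega_p].
\]
This is a graded $S_F$-module of rank one. Choose $k\ge1$ with $\lambda-\beta\subseteq\frac1k\Z F$. Translation by $-\beta$ makes $N_p$ a direct summand of $\C[\frac1k\Z F\cap\R_{\ge0}F]$ as an $S_F$-module. That ring is finite over $S_F$, and it is Cohen--Macaulay by Hochster's theorem on normal semigroup rings \cite{Hoc72}. So $N_p$ is a maximal Cohen--Macaulay $S_F$-module. For $p'\le p$, discarding the monomials outside $\Omega_{p'}$ defines an $S_A$-linear surjection $N_p\to N_{p'}$.

For $\gamma\in\Omega_\top$, let $F_\gamma$ be the smallest face whose cone contains $\gamma-\beta$, and let $p_\gamma=(F_\gamma,\gamma+\Z F_\gamma)\in\PP^+$. Directly from the definitions,
\begin{equation}\label{eq:membership}
\gamma\in\Omega_p\quad\Longleftrightarrow\quad p_\gamma\le p .
\end{equation}
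Write $\FF_p=\Phi(N_p)$.

\begin{lemma}\label{lem:pure}
If $p\notin\PP$, then $\FF_p=0$. If $p=(F,\lambda)\in\PP$, then $\FF_p$ is free of rank $\iota_Fr(F)$ over $\Oh_F$, and the map $\FF_p\to\varprojlim_{p'\in\PP,\,p'<p}\FF_{p'}$ is surjective.
\end{lemma}

\begin{proof}
The vanishing follows from Lemma~\ref{lem:face}, and the freeness from Corollary~\ref{cor:faces}(b). By \eqref{eq:membership}, the module $\varprojlim_{p'\in\PP^+,\,p'<p}N_{p'}$ is one-dimensional in the degrees $\gamma\in\Omega_\top$ with $p_\gamma<p$, and zero in all other degrees. Hence $N_p$ maps onto it. The exact functor $\Phi$ preserves surjections and finite limits. The elements of $\PP^+\setminus\PP$ form a lower set on which $\FF$ vanishes, so they can be dropped from the limit.
\end{proof}

Call $(F,\lambda)\in\PP^+$ a \emph{hole} if $\lambda\cap\N A=\varnothing$. The holes form a lower set $\mathcal H$.

\begin{lemma}\label{lem:holes}
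There is an isomorphism $\Phi(S_A)\simeq\ker\bigl(\FF_\top\to\bigoplus_{p\in\mathcal H\cap\PP}\FF_p\bigr)$.
\end{lemma}

\begin{proof}
The right side is $\Phi(N')$, where $N'=\ker(N_\top\to\bigoplus_{p\in\mathcal H}N_p)$. The module $N'\subseteq\C[\Z^d]$ is spanned by the monomials with exponents in $\Omega'=\Omega_\top\setminus\bigcup_{p\in\mathcal H}\Omega_p$.

We claim that for $p=(F,\lambda)\in\PP^+$, the coset $\lambda$ meets $\Omega'$ if and only if it meets $\N A$. If $p$ is a hole, then $\lambda\cap\Omega_\top=\Omega_p$ is disjoint from $\Omega'$. Otherwise, choose $\gamma\in\lambda$ with $\gamma-\beta$ in the relative interior of $\R_{\ge0}F$. Then $p_\gamma=p$ lies below no hole, and $\gamma\in\Omega'$ by \eqref{eq:membership}.

Let $S_F(\alpha)$ be a factor in a toric filtration of $(N'+S_A)/S_A$ or of $(N'+S_A)/N'$. Then $\alpha+\N F$ is contained in one of the sets $\Omega'$ and $\N A$, and is disjoint from the other. Suppose that $\Phi(S_F(\alpha))\ne0$. Then $(F,\alpha+\Z F)\in\PP$, and the claim shows that $\alpha+\Z F$ meets both sets. Both are stable under adding $\N F$, and any two translates of $\N F$ in the same coset of $\Z F$ intersect. So $\alpha+\N F$ meets both sets, a contradiction. Thus $\Phi$ kills both quotients, and $\Phi(S_A)\simeq\Phi(N'+S_A)\simeq\Phi(N')$.
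\end{proof}

\subsection{The rank formula}

The elements of $\PP$ above $p=(F,\lambda)$ are the pairs $(F',\lambda+\Z F')$ with $F'\supseteq F$. Let $\LL^p$ be the diagram of $\Oh$-modules on $\PP$ whose value at such a pair is $\Oh\otimes_\Theta\LL^F(F')$, and whose other values are zero. The next argument is that of the decomposition theorem for pure sheaves on a fan \cite{BBFK02,BL03}.

\begin{proposition}\label{prop:decomposition}
The integers $\rho_p$ are nonnegative, and $\FF\simeq\bigoplus_{p\in\PP}(\LL^p)^{\oplus\rho_p}$ as diagrams on $\PP$.
\end{proposition}

\begin{proof}
Suppose that an isomorphism of $\FF$ with $\mathcal G=\bigoplus_{p\in\mathcal Q}(\LL^p)^{\oplus\rho_p}$ has been constructed on a lower set $\mathcal Q\subsetneq\PP$. Let $p'=(F',\lambda')$ be a minimal element outside $\mathcal Q$. The isomorphism identifies the limits of $\FF$ and $\mathcal G$ over the elements below $p'$; call this module $H$.

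Extension of scalars from $\Theta$ to $\Oh$ is exact and preserves the minimal number of generators of a finite graded module. By Definition~\ref{def:minimal}, the map $\mathcal G_{p'}\to H$ is therefore a minimal free cover over the local ring $\Oh_{F'}$. By Lemma~\ref{lem:pure}, the map $\FF_{p'}\to H$ is a surjection from a finite free $\Oh_{F'}$-module. Hence $\FF_{p'}\simeq\mathcal G_{p'}\oplus\Oh_{F'}^{\,k}$ for some $k\ge0$, compatibly with the maps to $H$, the second summand mapping to zero. Comparing ranks with \eqref{eq:rho} gives $k=\rho_{p'}$. This extends the isomorphism to $\mathcal Q\cup\{p'\}$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Insert Proposition~\ref{prop:decomposition} into Lemma~\ref{lem:holes}. By \eqref{eq:mu} and flatness, each summand $\LL^p$ contributes $\Oh\otimes_\Theta K_p$ to the kernel. Hence
\[
\Phi(S_A)\simeq\bigoplus_{p\in\PP}\bigl(\Oh\otimes_\Theta K_p\bigr)^{\oplus\rho_p}.
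\]
The formula follows by counting minimal generators.
\end{proof}

\begin{corollary}\label{cor:simplicial}
Suppose that $\R_{\ge0}A$ is simplicial and that $q$ is not a root of unity. Then $\sum_{p\le(F',\lambda')}\rho_p=\iota_{F'}r(F')$, and $\mu_{(F,\lambda)}$ is the number of faces that are minimal among the $F'\supseteq F$ for which $\lambda+\Z F'$ meets $\N A$.
\end{corollary}

\begin{proof}
Use linear coordinates dual to the rays of the cone. By induction, the limit in Definition~\ref{def:minimal} is the quotient of $\Theta_{F'}$ by the product of the coordinates of the rays in $F'$ that are not in $F$. So $\LL^F(F')=\Theta_{F'}$. Then $K_p$ is the ideal of a union of coordinate subspaces containing $\C F$. Its minimal monomial generators correspond to the minimal faces $F'\supseteq F$ that do not occur in \eqref{eq:mu}.
\end{proof}

For instance, take $b=(q,q^2)$ in Example~\ref{ex:jump}, with $q$ not a root of unity. The poset $\PP$ has one element for each of the four faces. The values of $\rho$ are $1$ at the vertex, $0$ at the two rays, and $r(A,\kappa)-1$ at the top. Only the vertex is a hole, so $\mu=2$ there and $\mu=1$ at the top. This recovers the rank $r(A,\kappa)+1$.

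\section{Meromorphic solutions}\label{sec:solutions}

Let $X=(\C^*)^n$ and fix $q\in\C^*$ with $|q|\ne1$. The group $\Gamma=\Z^n$ acts on $X$ through multiplication by the points $q^v$, and $X/\Gamma$ is a power of an elliptic curve. For $n=1$ the following statement is classical; see \cite{Pra86}. We include a proof for all $n$, without claiming that it is new.

\begin{proposition}\label{prop:solutions}
Let $V$ be a $D_q$-module of finite dimension $r$ over $\C(x)$, and let $\mathcal K$ be the field of meromorphic functions on $X$. Then $\Hom_{D_q}(V,\mathcal K)$ has dimension $r$ over $\mathcal K^\Gamma$.
\end{proposition}

\begin{proof}
Let $U$ be the dual vector space of $V$, with its semilinear action of $\Gamma$. The solution space is $(\mathcal K\otimes_{\C(x)}U)^\Gamma$. Invariant vectors that are independent over $\mathcal K^\Gamma$ are independent over $\mathcal K$, as one sees from a shortest relation. So the dimension is at most $r$.

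Choose a free $\C[x^{\pm1}]$-lattice $\Lambda\subset U$, and let $\Lambda_D$ be its localization at a prime algebraic divisor $D\subset X$. For fixed $v\in\Gamma$, the lattice $T^v\Lambda_D$ belongs to a translate $vD$ of $D$, and $T^v\Lambda_D=\Lambda_{vD}$ for all but finitely many $D$. The family $(\Lambda_D)$ is therefore $\Gamma$-invariant outside finitely many orbits of divisors.

Consider one of these orbits, with stabilizer $\Gamma_0$. It is infinite, since a subgroup of finite index in $\Gamma$ has Zariski dense orbits in $X$. View it as the Cayley graph of $\Gamma/\Gamma_0$ for the generators $T_j$, and delete the finitely many edges along which the lattices do not correspond. As $\Gamma_0$ is finitely generated, $\Lambda_D$ is $\Gamma_0$-stable for all but finitely many $D$ in the orbit. Choose such a $D$ in an infinite component of the remaining graph, and put $\Lambda'_{vD}=T^v\Lambda_D$ for all $v$. Then $\Lambda'$ agrees with $\Lambda$ on that component. If $\Gamma/\Gamma_0$ has rank at least two, its Cayley graph has one end, so the component contains all but finitely many vertices. If the rank is one, then $D$ is stable under a subtorus of codimension one. In that case the orbit consists of divisors of the form $x^u=cq^k$ with $u$ and $c$ fixed, and it is locally finite in the analytic topology.

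Put $\Lambda'=\Lambda$ on all other orbits. We have obtained an invariant family $(\Lambda'_D)$ that differs from $(\Lambda_D)$ on a locally finite set of divisors. On a relatively compact open subset of $X$, take the analytification of the reflexive lattice whose localizations are $\Lambda'_D$ for the $D$ meeting that subset and $\Lambda_D$ for the other $D$. Reflexive lattices are determined in codimension one, so these sheaves glue to a $\Gamma$-equivariant coherent sheaf of rank $r$, whose meromorphic sections form $\mathcal K\otimes U$. It descends to the projective variety $X/\Gamma$, where it is algebraic by GAGA and thus has $r$ independent rational sections. These are $r$ independent elements of $(\mathcal K\otimes U)^\Gamma$.
\end{proof}

For $|q|\ne1$, Theorems~\ref{thm:main} and~\ref{thm:formula} therefore give the number of independent meromorphic solutions of \eqref{eq:system} at every parameter.

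\end{document}
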